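\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Occupational Segregation through Social Networks:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buhai and van der Leij showed that when job contacts form preferentially within social groups, occupational segregation is the only stable outcome and, under a curvature condition, the only utilitarian optimum. We give short proofs of both results. The stable equilibria are classified by comparing the incentives of the two groups, without computing any entry of a Jacobian. The welfare result follows from one-variable convexity and the intermediate value theorem, in a stronger form: for every unsegregated allocation there is a segregated one with the same wages and more employment in both occupations. We also recover the rankings of wages, employment rates and payoffs. The curvature condition was originally imposed on too short an interval. We correct the interval and show by a counterexample that a correction is necessary.
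\end{abstract}

\section{Introduction}

Workers often hear of jobs from friends, and their friends tend to belong to their own social group. A career is therefore worth more to someone whose group already favors it. \citet{BL}, henceforth BvdL, turn this observation into a theory of occupational segregation between two otherwise identical groups. Their main conclusion has two parts: only segregated allocations are stable, and only segregated allocations maximize utilitarian welfare.\footnote{We refer throughout to the December 2022 arXiv version, and keep its numbering of Propositions 1--4. The second best comparison in BvdL is a numerical exercise, which we do not revisit.} In this paper we give simpler proofs of both parts, starting from the primitives of the model.

First, we classify the stable equilibria. The group that sends more workers into an occupation has the stronger incentive to choose it. Together with the symmetry between the groups, this one inequality excludes every unsegregated stable equilibrium. What remains is to find where a decreasing function of one variable changes sign. The same function gives the results on inequality.

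Next, we treat the planner's problem. Separating the groups while holding total enrollment in each career fixed raises employment in both occupations. A further move along the segregated allocations restores the initial wages and leaves employment higher. This direct comparison takes the place of a second-order analysis of a constrained optimization problem.

Finally, we correct a hypothesis. BvdL bound the concavity of the employment function on an interval that in general omits some of the contact levels workers can have. With that interval their welfare proposition is false, as we show by an example. We prove it with the bound imposed on all attainable contact levels, which is how their own argument uses it.

The proofs of BvdL are the only earlier ones we know, and we borrow from them in ways detailed in Section~\ref{sec:background}. The closest earlier model is that of \citet{Benabou93}, in which local spillovers in education produce segregation while wages are set in a common market. The link between convexity and the efficiency of segregation is familiar from that literature; see \citet{Benabou96} and, for a general treatment, \citet{KW}. The convexity inequality we use is the two-point case of the majorization inequality \citep{HLP}. Instability of symmetric outcomes is also a standard theme \citep{Matsuyama}, as is the separate treatment of symmetric and asymmetric equilibria \citep{Hefti}. Our proofs invoke no result from any of these works.

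Section~\ref{sec:background} compares the old and new arguments, and Section~\ref{sec:model} recalls the model. Sections~\ref{sec:equilibrium} and~\ref{sec:welfare} state the results on equilibrium and on welfare. Section~\ref{sec:conclusion} concludes, and the appendix contains the proofs.

\section{Background}\label{sec:background}

\subsection{The equilibrium argument}

BvdL use the ordering of the groups' employment rates to show that an interior equilibrium is symmetric. They then determine the sign of a Jacobian determinant from four relations among derivatives of wages and employment rates, an elasticity assumption, and algebra left to the reader. Complete and partial segregation are handled afterwards as separate cases.

We keep their ordering and their focus on the symmetric point. The simplification is that the ordering already implies what is needed about the Jacobian, so the whole calculation can be dropped. The two kinds of segregation are then obtained together.

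\subsection{The welfare argument}

BvdL first prove four inequalities between first and second partial derivatives of the labor supplies. They then maximize labor supply at a fixed ratio of the two kinds of labor and determine the range of the Lagrange multiplier. The first-order conditions force symmetry, and the bordered Hessian gives a contradiction.

Two of our ingredients come from them: the fact that a fixed ratio keeps wages fixed, and the exchange of workers between careers, which they offer as intuition on the ground that it changes wages only a little. We carry the exchange all the way to the boundary and then undo its effect on wages exactly. The only derivative left to compute is the second derivative of a function of one variable.

\section{A model of occupational segregation}\label{sec:model}

The model is that of BvdL. A unit mass of workers consists of two groups of equal size, Reds ($R$) and Greens ($G$). Each worker trains for occupation $A$ or $B$, then makes friends, and then looks for a job.

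\subsection{Education strategy and equilibrium concept}

An \emph{allocation} is a point $\mu=(\mu_R,\mu_G)\in[0,1]^2$, where $\mu_X$ is the share of group $X$ training for $A$. Its mean is $\bar\mu=(\mu_R+\mu_G)/2$. It is \emph{segregated} if it lies on the boundary of the square. Segregation is \emph{complete} at $(1,0)$ and $(0,1)$, and \emph{partial} at the other boundary points.

Let $\Pi_j^X(\mu)$ be the payoff from occupation $j$ to a member of $X$, and put $\Delta\Pi^X=\Pi_A^X-\Pi_B^X$. An allocation is an \emph{equilibrium} if, for both groups,
\begin{equation}\label{eq:eq}
\mu_X>0\ \Rightarrow\ \Delta\Pi^X\ge0,
\qquad
\mu_X<1\ \Rightarrow\ \Delta\Pi^X\le0 .
\end{equation}
An equilibrium is \emph{stable} if it meets two further requirements:
\begin{itemize}
\item[(S1)] $\partial\Delta\Pi^X/\partial\mu_X<0$ for each group $X$ with $\Delta\Pi^X=0$;
\item[(S2)] if $\Delta\Pi^R=\Delta\Pi^G=0$, the Jacobian of $(\Delta\Pi^R,\Delta\Pi^G)$ has positive determinant.
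\end{itemize}

\subsection{Networks and job matching}

Two workers become friends with a base probability $p\ge0$, raised by $\kappa\ge0$ if they share an education and by $\lambda>0$ if they share a group, where $p+\kappa+\lambda\le1$. We abbreviate
\[
a=p+\kappa,\qquad b=\lambda/2 .
\]
A worker's \emph{contact level} $z$ is the measure of her friends who share her education. She is employed with probability $s(z)$, where $s$ is differentiable, $0<s(0)<1$, and $s'(z)>0$ for $z>0$. The employment rates are thus
\begin{equation}\label{eq:s}
s_A^X=s\bigl(a\bar\mu+b\mu_X\bigr),\qquad
s_B^X=s\bigl(a(1-\bar\mu)+b(1-\mu_X)\bigr).
\end{equation}
Contact levels range over $[0,a+b]$. Total employment in the two occupations is
\begin{equation}\label{eq:L}
L_A=\tfrac12\bigl(\mu_Rs_A^R+\mu_Gs_A^G\bigr),\qquad
L_B=\tfrac12\bigl((1-\mu_R)s_B^R+(1-\mu_G)s_B^G\bigr).
\end{equation}
Both functions are continuous. In each coordinate $L_A$ is strictly increasing and $L_B$ is strictly decreasing, with $L_A(0,0)=L_B(1,1)=0$.

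\subsection{Wages and payoffs}

Output $F(L_A,L_B)$ has constant returns to scale, is strictly increasing and strictly concave in each input, and has a positive cross derivative. The wages $w_j=\partial F/\partial L_j$ are then positive and depend only on the ratio $r=L_A/L_B$, with $w_A$ strictly decreasing and $w_B$ strictly increasing in $r$. Payoffs are
\[
\Pi_j^X=s_j^X\,U(w_j),
\]
where $U$ is strictly increasing and strictly concave, and $U(0)=0$. As the definition of stability presupposes, $U$ and the marginal products are differentiable at positive arguments. The equilibrium results use the two assumptions of BvdL.\footnote{BvdL write Assumption~\ref{as:2} with elasticities, so that both sides carry a factor $\mu_X$. We cancel this factor, since the inequality would otherwise read $0<0$ at $\mu_X=0$. We use only the consequence $\partial\Pi_A^X/\partial\mu_X<0<\partial\Pi_B^X/\partial\mu_X$, which they also state.}

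\begin{assumption}\label{as:1}
As $t\downarrow0$, both $U(w_A(t,t))$ and $U(w_B(1-t,1-t))$ tend to infinity.
\end{assumption}

\begin{assumption}\label{as:2}
For each group $X$ and occupation $j$, at every allocation other than $(0,0)$ and $(1,1)$,
\[
\left|\frac{\partial\log s_j^X}{\partial\mu_X}\right|
<\left|\frac{\partial\log U(w_j)}{\partial\mu_X}\right| .
\]
\end{assumption}

On any approach to $(0,0)$ we have $r\to0$, so $U(w_A)\to\infty$ by Assumption~\ref{as:1} while $w_B$ stays bounded. The occupations exchange roles at $(1,1)$. Since $s(0)\le s\le1$,
\begin{equation}\label{eq:lim}
\Delta\Pi^X\to+\infty\ \text{ as }\mu\to(0,0),\qquad
\Delta\Pi^X\to-\infty\ \text{ as }\mu\to(1,1).
\end{equation}
Incentives at these two corners are understood as these limits, so neither corner is an equilibrium. By Assumption~\ref{as:2}, the derivative of $\Pi_j^X$ in $\mu_X$ has the sign of the derivative of $w_j$, and this sign is nonzero. Hence
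\begin{equation}\label{eq:own}
\partial\Delta\Pi^X/\partial\mu_X<0 .
\end{equation}

\section{Equilibrium results}\label{sec:equilibrium}

We name the occupations so that $w_A(1,0)\ge w_B(1,0)$, and write
\[
u_j=U(w_j(1,0)),\qquad s_H=s(a/2+b),\qquad s_L=s(a/2).
\]
Thus $u_A\ge u_B>0$ and $s_H>s_L>0$.

\subsection{Occupational segregation}

\begin{proposition}\label{prop:seg}
Under Assumptions~\ref{as:1} and~\ref{as:2} there are exactly two stable equilibria, $(1,\mu^*)$ and $(\mu^*,1)$.
\begin{itemize}
\item[(i)] If $u_A/u_B\le s_H/s_L$, then $\mu^*=0$, and segregation is complete.
\item[(ii)] If $u_A/u_B>s_H/s_L$, then $0<\mu^*<1$, and segregation is partial.
\end{itemize}
\end{proposition}

The inequality behind this result can be read off from \eqref{eq:s}. If $\mu_R>\mu_G$, then $s_A^R>s_A^G$ and $s_B^R<s_B^G$. Both groups face the same wages, so
\begin{equation}\label{eq:sort}
\mu_R>\mu_G\quad\Longrightarrow\quad\Delta\Pi^R>\Delta\Pi^G .
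\end{equation}
Groups that choose differently therefore cannot both be indifferent, and a small difference between groups that choose alike is reinforced. This part of the proof needs neither assumption. The assumptions serve to select the two equilibria among the segregated allocations.

\subsection{Inequality}

Consider the stable equilibrium $(1,\mu^*)$, in which all Reds train for $A$.\footnote{BvdL phrase the next two propositions with the wage ratio $w_A(1,0)/w_B(1,0)$ in place of $u_A/u_B$. As $U(w)/w$ is decreasing, $u_A/u_B$ is at most the wage ratio, so our Proposition~\ref{prop:complete} contains theirs. Their Proposition~3 concerns an equilibrium with $\mu^*>0$, as the preceding text and its proof specify. By Proposition~\ref{prop:seg} this is exactly our case (ii).}

\begin{proposition}\label{prop:complete}
In case (i) of Proposition~\ref{prop:seg}, the equilibrium $(1,0)$ has
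\[
w_A\ge w_B,\qquad s_A^R=s_B^G>s_B^R=s_A^G,\qquad
\Pi_A^R\ge\Pi_B^G\ge\Pi_A^G\ge\Pi_B^R .
\]
\end{proposition}

\begin{proposition}\label{prop:partial}
In case (ii) of Proposition~\ref{prop:seg}, there is a unique $\hat\mu\in(0,1)$ with $w_A(1,\hat\mu)=w_B(1,\hat\mu)$. The equilibrium $(1,\mu^*)$ has $\Pi_A^R>\Pi_B^G=\Pi_A^G>\Pi_B^R$, and
\begin{itemize}
\item[(i)] if $\hat\mu<\frac{\lambda}{2(p+\kappa+\lambda)}$, then $s_A^R>s_B^G>s_A^G>s_B^R$ and $w_A>w_B$;
\item[(ii)] if $\hat\mu>\frac{\lambda}{2(p+\kappa+\lambda)}$, then $s_A^R>s_A^G>s_B^G>s_B^R$ and $w_B>w_A$.
\end{itemize}
\end{proposition}

Under partial segregation the Reds have the best employment prospects. The Greens are indifferent, so their better-paid occupation is the one in which they are less often employed. To identify it, one only has to ask which occupation they would prefer at equal wages.

\section{Social welfare}\label{sec:welfare}

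\subsection{First best social optimum}

A social optimum maximizes over $[0,1]^2$ the average payoff
\begin{equation}\label{eq:W}
W=L_AU(w_A)+L_BU(w_B),
\end{equation}
to which an empty occupation contributes zero. Assumptions~\ref{as:1} and~\ref{as:2} are not needed here.

\begin{proposition}\label{prop:welfare}
Suppose that
\begin{equation}\label{eq:curv}
s''(z)>-\frac4\lambda\,s'(z)
\end{equation}
for all $z\in[0,\,p+\kappa+\lambda/2]$. For every $\mu\in(0,1)^2$ there are a segregated allocation $\nu$ and a number $\gamma>1$ such that
\[
L_A(\nu)=\gamma L_A(\mu),\qquad L_B(\nu)=\gamma L_B(\mu).
\]
Wages are the same at $\nu$ and $\mu$, and $W(\nu)=\gamma W(\mu)>W(\mu)$. In particular, every social optimum is completely or partially segregated.
\end{proposition}

Condition \eqref{eq:curv} makes a group's employment in an occupation convex in that group's enrollment, when total enrollment is held fixed. Separating the groups then raises both $L_A$ and $L_B$. This does not yet settle the welfare comparison, because wages may have moved. The planner therefore shifts workers toward the occupation with the smaller proportional gain until the two gains are equal. The smaller gain only grows in the process, and at the end wages are back where they began.

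\subsection{The range of the curvature condition}

BvdL require \eqref{eq:curv} only on $[0,(p+\kappa+\lambda)/2]$, which ends at the contact level of a worker under complete segregation. Their Lemma~2, however, applies it at all the contact levels in \eqref{eq:s}. When $p+\kappa>0$, these can lie outside that interval in an occupation chosen by more than half of the population. No other argument can close this gap.

\begin{proposition}\label{prop:example}
There is an economy as in Section~\ref{sec:model}, satisfying Assumptions~\ref{as:1} and~\ref{as:2}, in which \eqref{eq:curv} holds on $[0,(p+\kappa+\lambda)/2]$, social optima exist, and none of them is segregated.
\end{proposition}

The correction does not affect the calibration of BvdL, where $s(z)=(c_0+c_1z)/(1+c_0+c_1z)$. There $-s''/s'=2c_1/(1+c_0+c_1z)$ is largest at $z=0$, so on either interval \eqref{eq:curv} amounts to $c_1\lambda<2(1+c_0)$. Their values $c_1\lambda=14.25$ and $c_0=9.5$ satisfy it.

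\section{Conclusion}\label{sec:conclusion}

The results of BvdL can be proved without calculating how wages respond to segregation. In equilibrium, wages are common to the two groups, so employment rates alone decide which group has the stronger incentive. In the planner's problem, any change in wages can be undone without leaving the segregated allocations. Stability then reduces to monotonicity and efficiency to convexity, provided the convexity holds at every attainable contact level.

\appendix
\section{Proofs}

\noindent PROPOSITION \ref{prop:seg}
\begin{proof}
Write $D(x,y)=\Delta\Pi^R(x,y)$, with partial derivatives $D_1$ and $D_2$. The groups are interchangeable, so $\Delta\Pi^G(x,y)=D(y,x)$, and it suffices to find the stable equilibria $(x,y)$ with $x\ge y$.

\emph{No stable equilibrium has $x=y$.} By \eqref{eq:lim} such an equilibrium is interior, so both groups are indifferent. By \eqref{eq:sort}, the function $t\mapsto D(t,x)-D(x,t)$, which vanishes at $t=x$, is positive for $t>x$. Hence $D_2\le D_1$ at $(x,x)$, and (S1) gives $D_1<0$. The Jacobian has rows $(D_1,D_2)$ and $(D_2,D_1)$, so its determinant is $D_1^2-D_2^2\le0$, contrary to (S2).

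\emph{Every equilibrium with $x>y$ has $x=1$.} If $x<1$, then $D(x,y)\le0$ by \eqref{eq:eq}. By \eqref{eq:sort} the Greens strictly prefer $B$, so $y=0$. But \eqref{eq:own} gives
\[
D(x,0)\ge D(1,0)=s_Hu_A-s_Lu_B>0,
\]
a contradiction.

\emph{Exactly one equilibrium has $x=1$, and it is stable.} The function $g(y)=\Delta\Pi^G(1,y)$ is continuous on $[0,1)$, and by \eqref{eq:lim} and \eqref{eq:own} it decreases strictly from $g(0)=s_Lu_A-s_Hu_B$ to $-\infty$. So exactly one value $y=\mu^*$ satisfies \eqref{eq:eq} for the Greens. It is $0$ if $g(0)\le0$, which is case (i), and otherwise it is the zero of $g$ in $(0,1)$, which is case (ii). At $(1,\mu^*)$ the Reds strictly prefer $A$, by $D(1,0)>0$ in the first case and by \eqref{eq:sort} in the second. Thus $(1,\mu^*)$ is an equilibrium, (S2) is vacuous, and (S1) holds by \eqref{eq:own}.
\end{proof}

\bigskip
\noindent PROPOSITION \ref{prop:complete}
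\begin{proof}
At $(1,0)$ we have $w_A\ge w_B$ by convention, and \eqref{eq:s} gives $s_A^R=s_B^G=s_H$ and $s_B^R=s_A^G=s_L$. The payoff ranking reads $s_Hu_A\ge s_Hu_B\ge s_Lu_A\ge s_Lu_B$, which is equivalent to $1\le u_A/u_B\le s_H/s_L$.
\end{proof}

\bigskip
\noindent PROPOSITION \ref{prop:partial}
\begin{proof}
Since $0<\mu^*<1$ and $\bar\mu>1/2$, \eqref{eq:s} places both Green employment rates strictly between $s_B^R$ and $s_A^R$. Together with $g(\mu^*)=0$, this gives the payoff ranking.

Along $(1,y)$ the difference $w_B-w_A$ is continuous and strictly increasing. It is negative at $y=0$ because $u_A>u_B$, and positive near $y=1$ by Assumption~\ref{as:1}. So it has a unique zero $\hat\mu$. Evaluating the first two terms at $(1,\mu^*)$, we have
\[
\sgn(s_A^G-s_B^G)=\sgn(w_B-w_A)=\sgn(\mu^*-\hat\mu)=\sgn g(\hat\mu)=\sgn\bigl((a+2b)\hat\mu-b\bigr).
\]
The first equality is Green indifference. The second and third are the monotonicity of $w_B-w_A$ and of $g$. For the fourth, wages are equal at $(1,\hat\mu)$, and there the Green contact level in $A$ minus that in $B$ is $(a+2b)\hat\mu-b$. As $b/(a+2b)=\lambda/(2(p+\kappa+\lambda))$, both cases follow.
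\end{proof}

\bigskip
\noindent PROPOSITION \ref{prop:welfare}
\begin{proof}
Let $m=\bar\mu$. For $t\in[0,1]$, let $\sigma(t)=(\min\{2t,1\},\max\{2t-1,0\})$, a segregated allocation with mean $t$.

\emph{Separate the groups.} Condition \eqref{eq:curv} says that $bs''>-2s'$ on $[0,a+b]$. For $c\in[0,a]$, the function $f_c(x)=x\,s(c+bx)$ is therefore strictly convex on $[0,1]$, since for $0<x\le1$
\[
f_c''(x)=2b\,s'(c+bx)+b^2x\,s''(c+bx)>2b(1-x)\,s'(c+bx)\ge0 .
\]
On the segment of allocations $(x,y)$ with mean $m$,
\[
2L_A=f_{am}(x)+f_{am}(y),\qquad 2L_B=f_{a(1-m)}(1-x)+f_{a(1-m)}(1-y).
\]
Each is strictly convex on the segment and takes equal values at its endpoints, which are $\sigma(m)$ and its mirror image. As $\mu$ lies strictly between them, $L_j(\sigma(m))>L_j(\mu)$ for $j=A,B$.

\emph{Restore the wages.} Put $q_j(t)=L_j(\sigma(t))/L_j(\mu)$. These functions are continuous, $q_A$ increases from $0$, and $q_B$ decreases to $0$. So they take a common value $\gamma$ at some $t^*\in(0,1)$. If $t^*\ge m$, then $\gamma\ge q_A(m)>1$; otherwise $\gamma\ge q_B(m)>1$. The allocation $\nu=\sigma(t^*)$ has the same ratio $L_A/L_B$ as $\mu$, hence the same wages, and \eqref{eq:W} gives $W(\nu)=\gamma W(\mu)>W(\mu)$.
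\end{proof}

\bigskip
This completes the proofs of the results of BvdL. It remains to construct the counterexample.

\bigskip
\noindent PROPOSITION \ref{prop:example}
\begin{proof}
Take $a=0.7$ and $b=0.1$, so that $(p+\kappa+\lambda)/2=0.45$. Let $h$ be a smooth nondecreasing function on $[0,1]$ with $h=0$ on $[0,0.45]$, $h<1$ on $[0,0.6)$, and $h=1$ on $[0.6,1]$. Fix $\delta\in(0,1/4)$ with $\delta\max h'\le1/64$. For $0\le\varepsilon\le1/64$, set
\[
s(z)=\tfrac12+\delta h(z)+\varepsilon z,\qquad
U(w)=w^{1-\varepsilon},\qquad
F=L_A^{3/4}L_B^{1/4}.
\]

\emph{The hypotheses hold when $\varepsilon>0$.} The functions $s$, $U$ and $F$ have the properties required in Section~\ref{sec:model}. On $[0,0.45]$ we have $s''=0$ and $s'=\varepsilon$, which gives \eqref{eq:curv}. Wages are $w_A=\frac34r^{-1/4}$ and $w_B=\frac14r^{3/4}$, which gives Assumption~\ref{as:1}. For Assumption~\ref{as:2}, note that $s\ge1/2$ and $s'\le1/32$. Also, since $L_A\le1$,
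\[
\frac{\partial\log r}{\partial\mu_X}\ge\frac{\partial L_A}{\partial\mu_X}\ge\frac{s_A^X}{2}\ge\frac14 .
\]
Therefore
\[
\left|\frac{\partial\log s_j^X}{\partial\mu_X}\right|
=0.45\,\frac{s'}{s}<\frac1{32}<\frac{1-\varepsilon}{16}
\le\left|\frac{\partial\log U(w_j)}{\partial\mu_X}\right| .
\]

\emph{No optimum is segregated when $\varepsilon$ is small.} Welfare is
\[
W_\varepsilon=L_A^{\varepsilon}\,(3F/4)^{1-\varepsilon}+L_B^{\varepsilon}\,(F/4)^{1-\varepsilon}.
\]
This is jointly continuous in $(\varepsilon,\mu)$, including at the two corners where $F=0$. Hence optima exist and $W_\varepsilon\to W_0=F$ uniformly on the square. The boundary is compact, so it suffices to show that $W_0(\mu)<W_0(\frac34,\frac34)$ at every segregated $\mu$.

Let $\varepsilon=0$, $\ell=\frac12$ and $H=\frac12+\delta$. All employment rates are at most $H$. An occupation chosen by at most half of the population has contact levels at most $0.45$, and so has employment rate $\ell$. At least one occupation is of this kind, and $\ell^{3/4}H^{1/4}<H^{3/4}\ell^{1/4}$. Thus
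\begin{equation}\label{eq:bound}
W_0(\mu)\le H^{3/4}\ell^{1/4}\,\bar\mu^{3/4}(1-\bar\mu)^{1/4}.
\end{equation}
The right side is maximal only at $\bar\mu=\frac34$. At $(\frac34,\frac34)$ every worker trained for $A$ has contact level $0.6$, so \eqref{eq:bound} is an equality. The only segregated allocations with mean $\frac34$ are $(1,\frac12)$ and $(\frac12,1)$. At these, the members of the divided group who train for $A$ have contact level $0.575$, and hence an employment rate below $H$. So \eqref{eq:bound} is strict there, as required.
\end{proof}

\end{document}
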